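\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Countable Meets and Quantifier Alternations via Brouwer Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Type theory}
\ccsdesc[500]{Theory of computation~Constructive mathematics}
\keywords{Ordinal decidability, Brouwer trees, countable choice, sheaf models, Borel hierarchy}
\nolinenumbers
\hideLIPIcs

\usepackage{mathtools}
\newcommand{\N}{\mathbb N}
\newcommand{\Ninf}{\N_\infty}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Brwzl}{\Brw^{zl}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\upa}{{\Uparrow}}
\newcommand{\dwa}{{\Downarrow}}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\bSig}{\mathbf{\Sigma}^0}
\newcommand{\bPi}{\mathbf{\Pi}^0}
\DeclareMathOperator{\blim}{\mathsf{limit}}
\DeclareMathOperator{\ssup}{\mathsf{ssup}}

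\begin{document}
\maketitle

\begin{abstract}
In constructive mathematics, Brouwer tree ordinals can measure how far a proposition is from being decidable. De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg proved that countable meets of semidecidable propositions are $\omega^2$-decidable, and asked about higher levels and further quantifiers. We determine the optimal level for countable meets of $\alpha$-decidable propositions for every countable~$\alpha$, with and without countable choice. With choice, it is $\alpha$ rounded up to a multiple of~$\omega^2$. Without choice, it is $\omega^2\cdot2$ if $\omega\cdot2<\alpha<\omega^2$, and no level suffices once $\alpha\geq\omega^2$. We also show, without choice, that an alternating formula with $k$ universal quantifiers has level $\omega^2\cdot k$, or $\omega^2\cdot k+\omega$ if it starts with an existential quantifier, provided that the scopes of its existential quantifiers are increasing. These levels are optimal, and the proviso cannot be dropped. The upper bounds are proved in homotopy type theory and the lower bounds in sheaf toposes.
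\end{abstract}

\section{Introduction}

Let $r(n)$ be the number of ways of writing $2n$ as a sum of two primes. Goldbach's conjecture, that $r(n)\geq1$ for all $n\geq2$, asks infinitely many decidable questions to have a positive answer. The statement that $r(n)$ tends to infinity,
\[
 \forall k.\,\exists m.\,\forall n\geq m.\ r(n)\geq k,
\]
asks the same of infinitely many questions for which no semidecision procedure is known. How much harder does this make it?

De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite{DKMN} introduced a scale on which this can be measured. For a Brouwer tree ordinal $\alpha$, they call a proposition $P$ \emph{$\alpha$-decidable} if there exists an ordinal $x$ with $P\leftrightarrow\alpha\leq x$. Decidability is level $\omega$, and semidecidability is level $\omega\cdot2$. Their central result on quantifiers is that the meet $\forall n.\,P_n$ of semidecidable propositions is $\omega^2$-decidable~\cite[Thm~33]{DKMN}. It needs no choice principle, although each $P_n$ is only assumed to have \emph{some} semidecision procedure. Their results do not cover the displayed statement, and they leave open both families of $\alpha$-decidable propositions and general quantifier alternations.

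We settle the question for countable meets at all countable levels, and for alternations of any finite length. In particular, the displayed statement is $(\omega^2\cdot2)$-decidable.

\subsubsection*{Setting}
\Cref{sec:brw,sec:meets,sec:nochoice,sec:alt} take place in homotopy type theory~\cite{hott} with the type $\Brw$ of~\cite{KNX}. The symbols $\exists$ and $\lor$ are propositionally truncated, and countable choice is used only where stated. The proofs have not been formalized.

\Cref{sec:opt,sec:optnochoice} use a classical metatheory. There, we show that certain statements \emph{fail} in a Grothendieck topos, meaning that they are not valid in it. They are therefore unprovable in any foundation whose sets, including $\Brw$, can be interpreted in these toposes. For the interpretation of univalent type theory in the corresponding $\infty$-toposes we refer to Shulman~\cite{Shulman}; we do not address its coherence questions for higher inductive types.

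\subsubsection*{Summary of main results}
An ordinal can be rounded up to a non-successor without changing its notion of decidability~\cite[Thm~15]{DKMN}. Classically, every non-successor has the form $\omega^2\cdot\beta+\omega\cdot k$ with $k$ finite.

\begin{theorem}[Countable meets]\label{thm:main}
The following table gives a level at which every countable meet of $\alpha$-decidable propositions is decidable.
\[
\begin{array}{l|c|c}
 \alpha & \text{with countable choice} & \text{without choice}\\ \hline
 \omega,\ \omega\cdot2 & \omega^2 & \omega^2\\
 \omega\cdot k\quad(k\geq3) & \omega^2 & \omega^2\cdot2\\
 \omega^2\cdot\beta\quad(\beta\geq1) & \omega^2\cdot\beta & \text{none}\\
 \omega^2\cdot\beta+\omega\cdot k\quad(\beta,k\geq1) & \omega^2\cdot(\beta+1) & \text{none}
\end{array}
\]
For each countable $\alpha$, the entries are optimal. With any smaller countable ordinal, the closure statement fails in a Grothendieck topos, which satisfies countable choice in the case of the middle column. The entry ``none'' means that even the statement ``the meet is $\gamma$-decidable for some $\gamma:\Brw$'' fails.
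\end{theorem}

The upper bounds in the first row, and those in the middle column for $\alpha\leq\omega^2$, follow from~\cite[Thms~33, 43 and~46]{DKMN}. The remaining upper bounds are \cref{thm:meets,thm:small}, and optimality is proved in \cref{cor:opt,thm:none,thm:two}. In the middle column, choice serves only to pick one ordinal for each $P_n$.

Our second main result, \cref{thm:alt}, needs no choice. Consider an alternating prenex formula with semidecidable matrix, in which the scope of each existential quantifier is increasing in the quantified variable. If it has $k$ universal quantifiers, then it is $(\omega^2\cdot k)$-decidable or $(\omega^2\cdot k+\omega)$-decidable, according to whether it starts with $\forall$ or $\exists$. These levels are optimal, and under countable choice they consist exactly of such formulas (\cref{thm:converse}). Without the condition on scopes, already $\exists m.\,\forall n.\,P(n,m)$ with $P$ decidable need not be $\gamma$-decidable for any~$\gamma$ (\cref{thm:disj}). This answers negatively the question in~\cite[\S10]{DKMN} whether countable joins raise the level by $\omega$.

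\subsubsection*{Related work}
The closest work is~\cite{DKMN}. Our \cref{thm:alt} extends its Theorems~33 and~40, which treat the prefixes $\forall$ and $\exists\forall$. We also borrow from it the idea of avoiding choice by showing that an ordinal does not depend on the data used to construct it. The calculus of strict suprema in \cref{sec:brw} follows Coquand, Lombardi and Neuwirth~\cite{CLN}, who work with a different type of ordinals. In particular, \cref{lem:absorb} is one of their axioms.

That a block of $\omega$ tree ranks corresponds to two Borel levels is known classically from work of Stern~\cite{Stern}. \Cref{lem:upper,lem:lower} are versions of this fact for sheaves, and we claim no novelty for their classical content. Veldman~\cite{Veldman05,Veldman08} proved a Borel hierarchy theorem from Brouwer's continuity principle. He also showed that unions of two closed sets, and sets of ``almost finite'' sequences, behave very differently from their classical counterparts, which suggested the examples in \cref{thm:disj}. Kihara~\cite{Kihara} studies quantifier patterns, including ``for almost all'', by realizability. The topos of \cref{sec:opt} is a variant of the models of van der Hoeven and Moerdijk~\cite{HM} and of Xu and Escard\'o~\cite{XE}.

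\subsubsection*{Contents}
\Cref{sec:brw} develops the order theory of non-successor ordinals. \Cref{sec:meets} treats meets of families that come with witnessing ordinals, and \cref{sec:nochoice} removes this assumption below~$\omega^2$. Quantifier alternations are the subject of \cref{sec:alt}. The lower bounds with and without countable choice are in \cref{sec:opt,sec:optnochoice}, and \cref{sec:concl} lists what remains open.

\section{Brouwer Tree Ordinals}\label{sec:brw}

The set $\Brw$ is generated by zero, successors and limits of strictly increasing sequences, with bisimilar sequences having equal limits. Besides its basic arithmetic~\cite{KNX}, we use the following facts from~\cite{KNX} and~\cite[\S2]{DKMN}.
\begin{itemize}
\item The relation $\leq$ is a partial order, in which $\blim f$ is the least upper bound of $f$. The relation $\alpha<\beta$, defined as $\alpha+1\leq\beta$, is wellfounded.
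\item We can decide whether an ordinal is zero, a successor or a limit.
\item If $\alpha<\blim f$, then $\alpha<f_n$ for some $n$, and $\alpha+1<\blim f$.
\item Every $\alpha$ is of the form $\dwa\alpha+n$, where $\dwa\alpha$ is the greatest non-successor below or equal to~$\alpha$ and $n$ is finite.
\end{itemize}
We write $\Brwzl$ for the set of non-successors and $\upa\alpha$ for $\alpha$ rounded up to a non-successor. A \emph{witness} for a proposition $P$ at $\alpha:\Brwzl$ is an $x:\Brwzl$ with $P\leftrightarrow\alpha\leq x$. By~\cite[Thm~17]{DKMN}, $P$ is $\alpha$-decidable if and only if there exists a witness for it at $\upa\alpha$. From now on, levels and witnesses are non-successors, and \emph{increasing} means weakly increasing.

\subsection{Strict Suprema}

For an increasing sequence $x:\N\to\Brwzl$, we define
\[
 \ssup x\defeq\blim(n\mapsto x_n+n),
\]
also written $\ssup_n x_n$.

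\begin{lemma}\label{lem:ssup}
Let $a,b:\Brwzl$ and let $x:\N\to\Brwzl$ be increasing.
\begin{romanenumerate}
\item Either $a=0$, or there exists an increasing $y$ with $a=\ssup y$.
\item We have $a<\ssup x$ if and only if $\exists n.\,a\leq x_n$.
\item We have $\ssup x\leq b$ if and only if $\forall n.\,x_n<b$.
\item We have $a+\omega=\ssup_n a$ and $a+\omega^2=\ssup_n(a+\omega\cdot n)$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be strictly increasing. Then $\dwa f_n+n\leq f_n+n\leq f_{2n}$. Moreover, if $f_n=\dwa f_n+k$, then $f_n\leq\dwa f_{n+k}+(n+k)$. Hence $\blim f=\ssup_n\dwa f_n$. Applying this to $f_n=a+n$ and $f_n=a+\omega\cdot n$ gives (iv).

(ii) If $a<\ssup x$, then $a\leq x_n+n$ for some $n$, and rounding down gives $a\leq x_n$. If $a\leq x_n$, then $a+1\leq x_{n+1}+(n+1)\leq\ssup x$.

(iii) One direction follows from (ii). If all $x_n<b$, then $b$ is a limit, so all $x_n+n<b$.
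\end{proof}

We use \cref{lem:ssup} constantly and without reference. It shows that, for non-successors,
\[
 a<b+\omega\ \leftrightarrow\ a\leq b
 \qquad\text{and}\qquad
 a+\omega\leq b\ \leftrightarrow\ a<b .
\]
Consequently, adding $\omega\cdot k$ on the right preserves and reflects both $\leq$ and $<$. In particular, $\alpha$-decidable propositions are $(\alpha+\omega\cdot k)$-decidable. Since $x_n<\ssup x$, we can also prove properties of non-successors by induction, with one case for $0$ and one for $\ssup x$.

\begin{lemma}\label{lem:lift}
For every monotone $F:\Brwzl\to\Brwzl$, there is a monotone $F^+:\Brwzl\to\Brwzl$ with $F^+(0)=0$ and $F^+(\ssup x)=\ssup_nF(x_n)$.
\end{lemma}
\begin{proof}
If $\ssup x\leq\ssup y$, then $\forall n.\,\exists m.\,x_n\leq y_m$, and hence $\ssup_nF(x_n)\leq\ssup_nF(y_n)$. By antisymmetry, the prescribed value does not depend on the sequence chosen. A weakly constant function into a set factors through the propositional truncation~\cite{KECA}, so $F^+$ is well defined. The same inequality shows that it is monotone.
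\end{proof}

\subsection{Minima and Least Upper Bounds}

Any two non-successors have a greatest lower bound $a\sqcap b$ in $\Brwzl$~\cite[Thm~20]{DKMN}. They also have a least upper bound, given by a recursion like that of $\mathsf{limMax}$ in~\cite[Thm~27]{DKMN}.

\begin{lemma}\label{lem:join}
Any $a,b:\Brwzl$ have a least upper bound $a\sqcup b$ in $\Brwzl$. It satisfies $\ssup x\sqcup\ssup y=\ssup_n(x_n\sqcup y_n)$. If $a<c$ and $b<c$ with $c:\Brwzl$, then $a\sqcup b<c$.
\end{lemma}
\begin{proof}
The last claim holds whenever $a\sqcup b$ exists: we have $c=\ssup z$, and some $z_n$ bounds both $a$ and $b$. Having a least upper bound is a proposition, which we prove by induction on~$a$, for all $b$. It is clear if $a$ or $b$ is zero. If $a=\ssup x$ and $b=\ssup y$, the induction hypothesis provides the increasing sequence $n\mapsto x_n\sqcup y_n$. By the last claim, its strict supremum is at most $c$ if and only if all $x_n<c$ and all $y_n<c$. This says that $a\leq c$ and $b\leq c$.
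\end{proof}

In general, we cannot pass from $c\leq a\sqcup b$ to $(c\leq a)\lor(c\leq b)$, by~\cite[Prop.~25]{DKMN}. The next lemma is the substitute that we need.

\begin{lemma}[Absorption]\label{lem:absorb}
For $a,b:\Brwzl$, if $a<a\sqcup b$, then $a<b$.
\end{lemma}
\begin{proof}
We use induction on $a$. The case $a=0$ is immediate, and $b=0$ would give $a<a$. So let $a=\ssup x$ and $b=\ssup y$. By assumption, $a\leq x_n\sqcup y_n$ for some $n$. For every $m\geq n$ we get $x_m<a\leq x_m\sqcup y_n$, so $x_m<y_n$ by the induction hypothesis. Thus $a\leq y_n<b$.
\end{proof}

\subsection{Multiples of \texorpdfstring{$\omega^2$}{omega squared}}

We call $\lambda:\Brwzl$ \emph{$\omega$-closed} if $c<\lambda$ implies $c+\omega<\lambda$ for all $c:\Brwzl$.

\begin{lemma}\label{lem:closed}
Let $a:\Brwzl$ and $\beta:\Brw$.
\begin{romanenumerate}
\item The ordinals $a+\omega^2$, $\omega\cdot a$ and $\omega^2\cdot\beta$ are $\omega$-closed.
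\item If $\lambda$ is $\omega$-closed and $\lambda\leq a+\omega\cdot n$, then $\lambda\leq a$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
(i) If $c\leq a+\omega\cdot n$, then $c+\omega\leq a+\omega\cdot(n+1)<a+\omega^2$. If $a=\blim f$ and $c<\omega\cdot f_n$, then $c+\omega\leq\omega\cdot f_{n+1}<\omega\cdot a$, and for $a=0$ there is nothing to prove. Finally, $\omega^2\cdot\beta=\omega\cdot(\omega\cdot\beta)$, and $\omega\cdot\beta$ is a non-successor.

(ii) We may assume $\lambda=\ssup l$. For all $i$ we have $l_i+\omega\cdot n<\lambda\leq a+\omega\cdot n$, so $l_i<a$.
\end{proof}

\section{Closure under Countable Meets}\label{sec:meets}

A family $P$ of propositions indexed by $\N$ is \emph{witnessed at $\alpha$} if there exists a sequence $x$ such that each $x_n$ is a witness for $P_n$ at $\alpha$. Under countable choice, every family of $\alpha$-decidable propositions is witnessed.

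\subsection{Meets at \texorpdfstring{$\omega$}{omega}-Closed Levels}

To reach an $\omega$-closed level $\lambda$, one has to pass infinitely many intermediate stages. We let the $n$-th stage depend on the first $n+1$ propositions.

\begin{lemma}[Diagonal Lemma]\label{lem:diag}
For every $\omega$-closed $\lambda$, there exists a monotone function $M:(\N\to\Brwzl)\to\Brwzl$ such that, for all sequences $x$,
\[
 \lambda\leq M(x)\ \longleftrightarrow\ \forall n.\,\lambda\leq x_n .
\]
\end{lemma}
\begin{proof}
If $\lambda=0$, take $M$ to be constantly $0$. Otherwise, let $\lambda=\ssup l$. We put $\bar x_n\defeq x_0\sqcap\dots\sqcap x_n$ and
\[
 M(x)\defeq\ssup_N\ \bigsqcup_{n\leq N}(l_n\sqcap\bar x_n).
\]
This is monotone in $x$. If $\lambda\leq x_n$ for all $n$, then $l_n\sqcap\bar x_n=l_n$, so $M(x)=\lambda$.

Conversely, assume $\lambda\leq M(x)$ and fix $m$. As $l_m+\omega<\lambda$, there exists $N$ such that
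\[
 l_m<l_m+\omega\leq\bigsqcup_{n\leq N}(l_n\sqcap\bar x_n)\leq l_m\sqcup\bar x_m .
\]
The last inequality uses $l_n\leq l_m$ for $n\leq m$, and $\bar x_n\leq\bar x_m$ for $n\geq m$. By \cref{lem:absorb}, $l_m<\bar x_m$. Thus $l_m<x_n$ whenever $m\geq n$, which gives $\lambda\leq x_n$.
\end{proof}

\subsection{Meets at Other Levels}

For an $\omega$-closed $\lambda$, we define monotone functions $R_k:\Brwzl\to\Brwzl$, using \cref{lem:lift}, by
\[
 R_0(x)\defeq(x\sqcap\lambda)+\omega^2,\qquad R_{k+1}\defeq R_k^+ .
\]

\begin{lemma}\label{lem:raise}
For $k:\N$ and $x:\Brwzl$, the following are equivalent:
\[
 \textup{(a)}\ \ \lambda+\omega\cdot k\leq x,\qquad
 \textup{(b)}\ \ \lambda+\omega^2\leq R_k(x),\qquad
 \textup{(c)}\ \ \lambda+\omega\cdot k<R_k(x).
\]
\end{lemma}
\begin{proof}
Clearly (b) implies (c). We prove the other implications by induction on $k$. For $k=0$, (a) gives $R_0(x)=\lambda+\omega^2$. Also, (c) gives $\lambda\leq x+\omega\cdot n$ for some $n$, and hence (a) by \cref{lem:closed}.

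For $k+1$, all three statements are false if $x=0$, so let $x=\ssup u$. If (a) holds, then $\lambda+\omega\cdot k\leq u_n$ for some $n$, and so $\lambda+\omega^2\leq R_k(u_n)<R_{k+1}(x)$. If (c) holds, then $\lambda+\omega\cdot(k+1)\leq R_k(u_n)$ for some $n$. This is (c) for $k$ and $u_n$. Hence $\lambda+\omega\cdot k\leq u_n<x$, which is (a).
\end{proof}

\begin{theorem}\label{thm:meets}
Let $P$ be a family witnessed at $\alpha:\Brwzl$. Let $\beta:\Brw$ and $k:\N$.
\begin{romanenumerate}
\item If $\alpha=\omega^2\cdot\beta$, then $\forall n.\,P_n$ is $\alpha$-decidable.
\item If $\alpha=\omega^2\cdot\beta+\omega\cdot k$, then $\forall n.\,P_n$ is $(\omega^2\cdot(\beta+1))$-decidable.
\item In any case, $\forall n.\,P_n$ is $(\omega\cdot\alpha)$-decidable.
\end{romanenumerate}
\end{theorem}
\begin{proof}
Let $x$ be a sequence of witnesses. Part (i) is \cref{lem:diag}. For (ii), apply \cref{lem:diag} to the ordinals $R_k(x_n)$, which are witnesses at $\omega^2\cdot\beta+\omega^2$ by \cref{lem:raise}. For (iii), multiplication by $\omega$ on the left preserves and reflects $\leq$~\cite[proof of Prop.~10]{DKMN}. So the ordinals $\omega\cdot x_n$ are witnesses at the $\omega$-closed level $\omega\cdot\alpha$.
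\end{proof}

Part (iii) is included because we cannot constructively divide an arbitrary Brouwer tree by $\omega^2$.

\subsection{Increasing Joins and Implications}

An increasing family of propositions need not come with an increasing sequence of witnesses. The Diagonal Lemma allows us to repair this.

\begin{lemma}\label{lem:almostall}
For every $\omega$-closed $\lambda$, there exists $J:(\N\to\Brwzl)\to\Brwzl$ such that
\[
 \lambda+\omega\leq J(x)\ \longleftrightarrow\ \exists m.\,\forall n\geq m.\ \lambda\leq x_n .
\]
Hence, if $P$ is witnessed at $\lambda$ and $P_n\to P_{n+1}$ for all $n$, then $\exists n.\,P_n$ is $(\lambda+\omega)$-decidable.
\end{lemma}
\begin{proof}
Let $x^m_n$ be $\lambda$ for $n<m$, and $\lambda\sqcap x_n$ for $n\geq m$. The sequences $x^m$ increase pointwise with $m$, so we can define $J(x)\defeq\ssup_mM(x^m)$. Then $\lambda<J(x)$ holds if and only if $\lambda\leq M(x^m)$ for some $m$, and \cref{lem:diag} applies.
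\end{proof}

\begin{corollary}\label{cor:impl}
Let $\lambda$ be $\omega$-closed. If $P$ is semidecidable and $Q$ is $\lambda$-decidable, then $P\to Q$ is $\lambda$-decidable. In particular, $\neg P$ is $(\omega^2\cdot\beta+\omega\cdot k)$-decidable for all $\beta\geq1$ and $k:\N$.
\end{corollary}
\begin{proof}
Let $P\leftrightarrow\exists n.\,s_n=1$, and let $y$ be a witness for $Q$. Apply \cref{lem:diag} to the sequence whose $n$-th term is $y$ if $s_n=1$, and $\lambda$ otherwise. For the second claim, take $\lambda=\omega^2\cdot\beta$ and $y=0$, and add $\omega\cdot k$ to the resulting witness.
\end{proof}

\section{Avoiding Countable Choice}\label{sec:nochoice}

We call a proposition \emph{low} if there exists $k:\N$ such that it is $(\omega\cdot k)$-decidable. We show that low propositions have canonical witnesses at level $\omega^2\cdot2$. The point is that two witnesses for the same proposition can be made to differ by at most a finite multiple of $\omega$, and adding $\omega^2$ erases this difference.

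In this section, $R_k$ is defined with $\lambda=0$. Thus $R_0$ is constantly $\omega^2$, and by \cref{lem:raise} we have $\omega\cdot k\leq x$ if and only if $\omega^2\leq R_k(x)$.

\begin{lemma}\label{lem:bound}
Let $x,z:\Brwzl$. If $\omega\cdot k\leq x$ implies $\omega^2\leq z$, then $R_k(x)\leq z+\omega\cdot k$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, the assumption gives $R_0(x)=\omega^2\leq z$. For $k+1$, we may assume $x=\ssup u$. For each $n$, the inequality $\omega\cdot k\leq u_n$ implies $\omega\cdot(k+1)\leq x$, and hence $\omega^2\leq z$. The induction hypothesis gives $R_k(u_n)\leq z+\omega\cdot k<z+\omega\cdot(k+1)$ for all $n$, as required.
\end{proof}

\begin{lemma}\label{lem:canon}
There is a function $\chi$ from low propositions to $\Brwzl$ such that $P\to Q$ implies $\chi(P)\leq\chi(Q)$, and
\[
 P\ \longleftrightarrow\ \omega^2<\chi(P)\ \longleftrightarrow\ \omega^2\cdot2\leq\chi(P).
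\]
\end{lemma}
\begin{proof}
Let $x$ be a witness for $P$ at $\omega\cdot k$, let $y$ be a witness for $Q$ at $\omega\cdot j$, and assume $P\to Q$. \Cref{lem:bound} with $z\defeq R_j(y)$ gives
\[
 R_k(x)+\omega\cdot n\leq R_j(y)+\omega\cdot(k+n)<R_j(y)+\omega^2
\]
for all $n$. Hence $R_k(x)+\omega^2\leq R_j(y)+\omega^2$. Taking $Q=P$, we see that $\chi(P)\defeq R_k(x)+\omega^2$ is independent of $k$ and $x$. It therefore defines a monotone function on low propositions.

If $P$ holds, then $\omega^2\leq R_k(x)$, so $\omega^2\cdot2\leq\chi(P)$. If $\omega^2<\chi(P)$, then $\omega^2\leq R_k(x)+\omega\cdot n$ for some $n$. By \cref{lem:closed}, $\omega^2\leq R_k(x)$, so $P$ holds.
\end{proof}

\begin{theorem}\label{thm:small}
Let $P$ be a family of low propositions. Then $\forall n.\,P_n$ is $(\omega^2\cdot2)$-decidable, and $\exists n.\,P_n$ is $(\omega^2+\omega\cdot2)$-decidable.
\end{theorem}
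\begin{proof}
The ordinals $\chi(P_n)$ witness the family at $\omega^2\cdot2$, so \cref{thm:meets}(i) gives the first claim. The propositions $Q_n\defeq P_0\lor\dots\lor P_n$ are low, because each level $\omega\cdot k$ is closed under binary disjunctions~\cite[Thm~28]{DKMN}. The sequence $\chi(Q_n)$ is increasing, and
\[
 \exists n.\,P_n\ \longleftrightarrow\ \exists n.\ \omega^2+\omega\leq\chi(Q_n)\ \longleftrightarrow\ \omega^2+\omega\cdot2\leq\ssup_n\chi(Q_n).\qedhere
\]
\end{proof}

\section{Quantifier Alternations}\label{sec:alt}

Let $k\geq1$, and let $P$ be a family of semidecidable propositions indexed by the variables below. We consider the formulas
\begin{gather}
 \forall n_k.\,\exists m_{k-1}.\,\forall n_{k-1}\cdots\exists m_1.\,\forall n_1.\ P,\label{eq:pi}\\
 \exists m_k.\,\forall n_k.\,\exists m_{k-1}.\,\forall n_{k-1}\cdots\exists m_1.\,\forall n_1.\ P.\label{eq:sigma}
\end{gather}
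Such a formula is \emph{ascending} if each subformula $\exists m.\,A(m)$ satisfies $A(m)\to A(m+1)$, for all values of $m$ and of the outer variables. This holds, for example, if $P$ is increasing in each $m_j$, which is the hypothesis of~\cite[Thm~40]{DKMN} for the prefix $\exists\forall$.

\subsection{Levels of Ascending Formulas}

\begin{theorem}\label{thm:alt}
Ascending formulas of the form \eqref{eq:pi} are $(\omega^2\cdot k)$-decidable, and those of the form \eqref{eq:sigma} are $(\omega^2\cdot k+\omega)$-decidable. The same levels apply, with no assumption of being ascending, if every $\exists$ is replaced by ``for all but finitely many''.
\end{theorem}
\begin{proof}
Working outwards, we construct for each subformula a function that sends values of its free variables to a witness.

A semidecidable proposition has a canonical witness at $\omega\cdot2$. It is $\ssup_n(\omega\cdot t_n)$, for any increasing binary sequence $t$ that semidecides the proposition, and this does not depend on $t$~\cite[Lemma~30]{DKMN}. Applying $R_2$ for $\lambda=0$, followed by $M$ for $\omega^2$, gives witnesses for $\forall n_1.\,P$ at $\omega^2$.

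Suppose that the subformula starting with $\forall n_j$ has a witness function at $\lambda\defeq\omega^2\cdot j$. Applying $J$ in the variable $m_j$ gives a witness function at $\lambda+\omega$ for the statement that this subformula holds for all but finitely many $m_j$. In an ascending formula, that statement is equivalent to the subformula starting with $\exists m_j$. Next, we apply $R_1$ for $\lambda$, and then $M$ for $\lambda+\omega^2$ in the variable $n_{j+1}$. This gives a witness function at $\omega^2\cdot(j+1)$ for the subformula starting with $\forall n_{j+1}$.

The existence of $M$ and $J$ is used only finitely many times, so no choice is needed.
\end{proof}

\subsection{A Converse under Countable Choice}

\begin{lemma}\label{lem:collapse}
Assume countable choice, and let $\lambda$ be a limit ordinal.
\begin{romanenumerate}
\item Every $(\lambda+\omega)$-decidable proposition is the join of an increasing family of $\lambda$-decidable propositions.
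\item Every $(\lambda+\omega\cdot2)$-decidable proposition is $(\lambda+\omega)$-decidable.
\item Every $(\lambda+\omega^2)$-decidable proposition is a countable meet of $(\lambda+\omega)$-decidable propositions.
\end{romanenumerate}
\end{lemma}
\begin{proof}
In each case let $x$ be a witness. If $x=0$, the proposition is false and the claim is clear. So let $x=\ssup u$. For (i), note that $\lambda+\omega\leq x$ is equivalent to $\exists i.\,\lambda\leq u_i$.

For (ii), the proposition is equivalent to $\exists i.\,\lambda<u_i$. Choose increasing sequences $v^i$ with $u_i\sqcup\omega=\ssup v^i$, and put $y\defeq\ssup_N\bigsqcup_{i\leq N}v^i_N$. If $\lambda<u_i$, then $\lambda\leq v^i_N$ for some $N\geq i$, so $\lambda<y$. Conversely, if $\lambda<y$, then \cref{lem:join} gives, for some $N$,
\[
 \lambda\leq\bigsqcup_{i\leq N}v^i_N<u_N\sqcup\omega\leq u_N\sqcup\lambda .
\]
By \cref{lem:absorb}, $\lambda<u_N$. Thus $y$ is a witness at $\lambda+\omega$.

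For (iii), the proposition is equivalent to $\forall n.\ \lambda+\omega\cdot(n+1)\leq x$. Each conjunct is $(\lambda+\omega)$-decidable by repeated use of (ii), applied to the limits $\lambda+\omega\cdot j$.
\end{proof}

\begin{theorem}\label{thm:converse}
Assume countable choice, and let $k\geq1$. A proposition is $(\omega^2\cdot k)$-decidable if and only if it is equivalent to an ascending formula \eqref{eq:pi}. It is $(\omega^2\cdot k+\omega)$-decidable if and only if it is equivalent to an ascending formula \eqref{eq:sigma}.
\end{theorem}
\begin{proof}
One direction is \cref{thm:alt}. For the other, every $\omega^2$-decidable proposition is a countable meet of semidecidable ones~\cite[Thm~45]{DKMN}. \Cref{lem:collapse}(i) takes us from level $\omega^2\cdot k$ to $\omega^2\cdot k+\omega$, and \cref{lem:collapse}(iii) takes us from there to $\omega^2\cdot(k+1)$. At each step, countable choice assembles the formulas for the members of the family into one formula.
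\end{proof}

\section{Optimality under Countable Choice}\label{sec:opt}

\subsection{Brouwer Trees in Sheaf Toposes}

We use sheaf semantics~\cite{MM} over two kinds of sites. One consists of the open subsets of a topological space. The other consists of compact metrizable zero-dimensional spaces and continuous maps, with finite clopen partitions as covers. We write $\EE$ for the topos of sheaves on the latter.

Brouwer trees exist in every Grothendieck topos, by the usual transfinite iteration. For an internal poset $A$, let $D(A)$ be the poset of those subsets that are empty or the downward closure of an increasing sequence. The functor $D$ preserves order embeddings. Its iteration from the empty poset stabilizes, since $A\mapsto A^\N$ preserves sufficiently filtered colimits. The resulting $L\cong D(L)$ serves as $\Brwzl$, with $c<a$ meaning $c\in a$. Then $\Brw$ is $L\times\N$, where $(a,m)\leq(b,n)$ if $a<b$, or if $a\leq b$ and $m\leq n$. Its recursion principle comes from wellfounded recursion on $L$. Below, we need only this principle and the results of the previous sections.

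A \emph{section} will always mean a section of $\Brwzl$. On both kinds of sites, the sheaf sending a space $U$ to the set of all functions $U\to\omega_1$ carries the structure required by the constructors of $\Brw$ and $\leq$, pointwise. By recursion, each section $a$ over $U$ has a \emph{value} $|a|:U\to\omega_1$. Values are compatible with restriction, order and arithmetic. They are multiples of $\omega$, and
\begin{equation}\label{eq:value}
 |\ssup x|(p)=\sup_n\bigl(|x_n|(p)+\omega\bigr).
\end{equation}
Recursion in the metatheory likewise sends each countable ordinal to a global element of $\Brw$ with that constant value, compatibly with arithmetic. We identify the two.

\begin{lemma}\label{lem:point}
Let $a,b$ be sections over a one-point object of the site. Then $a\leq b$ is forced if and only if $|a|\leq|b|$.
\end{lemma}
\begin{proof}
Assume $|a|\leq|b|$; we use induction on $|a|$. Over a point, each section is $0$ or a strict supremum. If $a=0$, we are done. Otherwise, $a=\ssup x$ and $b=\ssup y$. By \eqref{eq:value}, for each $n$ there is $m$ with $|x_n|\leq|y_m|$. By induction, $x_n\leq y_m$ is forced, and hence so is $a\leq b$. The converse holds because values preserve the order.
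\end{proof}

For the rest of this section we work in $\EE$. Sections over the pieces of a partition can always be glued. So a space $X$ forces an existential statement if and only if there is a single instance over $X$, and it follows that $\EE$ satisfies countable choice. Every point of $X$ is a morphism of the site. Hence, by \cref{lem:point}, the operations $\sqcap$ and $\sqcup$ act on values as minimum and maximum.

\subsection{Strictness of the Hierarchy}

We write $2\beta$ for the ordinal product $2\cdot\beta$, and read $\bPi_0$ as ``clopen''.

\begin{lemma}\label{lem:upper}
Let $b$ be a section over $X$, let $\beta$ be countable and let $k$ be finite. Then the set $\{|b|\geq\omega^2\cdot\beta+\omega\cdot k\}$ is $\bSig_{2\beta+1}$. If $k=0$, it is $\bPi_{2\beta}$.
\end{lemma}
\begin{proof}
We use induction on the threshold, the case $0$ being trivial. The space splits into a clopen set where $b=0$ and a clopen set where $b=\ssup y$. On the latter, $\{|b|\geq\delta+\omega\}=\bigcup_n\{|y_n|\geq\delta\}$ for non-successors $\delta$. This deals with $k\geq1$. For $k=0$, the set is the intersection of the countably many sets with smaller thresholds. Each of these is $\bSig_{2\beta'+1}$ for some $\beta'<\beta$, and $2\beta'+1<2\beta$.
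\end{proof}

\begin{lemma}\label{lem:lower}
Let $\beta\geq1$ be countable, let $B\subseteq X$ be $\bPi_{2\beta}$, and let $\delta$ be a countable non-successor. There is a section $b$ over $X$ with $|b|\geq\delta$ on $B$ and $|b|<\omega^2\cdot\beta$ outside $B$.
\end{lemma}
\begin{proof}
We use induction on $\beta$, with an inner induction on $\delta$. Write $B=\bigcap_nB_n$ and $B_n=\bigcup_mB_{n,m}$, where $B_{n,m}$ is $\bPi_{2\beta_n}$ and $\beta_n<\beta$. There are sections $b_{n,m}$ with value at least $\delta$ on $B_{n,m}$ and at most $\omega^2\cdot\beta_n$ elsewhere. For $\beta_n=0$ we glue $\delta$ and $0$, and otherwise we use the outer induction hypothesis. Then $c_n\defeq\ssup_N\bigsqcup_{m\leq N}b_{n,m}$ has value at least $\delta$ on $B_n$, and at most $\omega^2\cdot\beta_n+\omega<\omega^2\cdot\beta$ elsewhere.

For $\delta=0$, take $b=0$. Otherwise, let $\delta=\ssup l$ in the metatheory. Let $e_n$ be given by the inner induction hypothesis for $B$ and $l_n$, and put
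\[
 b\defeq\ssup_N\ \bigsqcup_{n\leq N}(e_n\sqcap c_0\sqcap\dots\sqcap c_n).
\]
On $B$, the $n$-th term has value at least $l_n$, so $|b|\geq\delta$. At a point $p\notin B_j$, the values of all terms are bounded by the maximum of $|e_0|(p),\dots,|e_{j-1}|(p)$ and $|c_j|(p)$. This maximum is less than $\omega^2\cdot\beta$, and hence so is $|b|(p)$.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $\lambda=\omega^2\cdot\beta$ with $\beta\geq1$ countable. The following statements fail in $\EE$:
\begin{romanenumerate}
\item for any given $\gamma<\lambda$, that all $\lambda$-decidable propositions are $\gamma$-decidable;
\item for any given $\gamma\leq\lambda$, that all $(\lambda+\omega)$-decidable propositions are $\gamma$-decidable.
\end{romanenumerate}
\end{theorem}
\begin{proof}
We may round $\gamma$ up to a non-successor. Let $X$ be the Cantor space. If $X$ forces that $\alpha\leq b$ is $\gamma$-decidable, then it has a witness $b'$ over $X$. Restricting to points gives $\{|b|\geq\alpha\}=\{|b'|\geq\gamma\}$. Recall that $\bSig_\xi\neq\bPi_\xi$ on $X$ for all countable $\xi\geq1$~\cite[Thm~22.4]{Kechris}.

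For (i), take a $\bPi_{2\beta}$ set $B$ that is not $\bSig_{2\beta}$. By \cref{lem:lower}, $B=\{|b|\geq\lambda\}$ for some $b$. By \cref{lem:upper}, $B$ is not of the form $\{|b'|\geq\gamma\}$.

For (ii), take $\bPi_{2\beta}$ sets $B_m=\{|b_m|\geq\lambda\}$ whose union is not $\bPi_{2\beta}$. This union equals $\{|b|\geq\lambda+\omega\}$ for $b\defeq\ssup_N\bigsqcup_{m\leq N}b_m$. By \cref{lem:upper}, it is not of the form $\{|b'|\geq\gamma\}$.
\end{proof}

\begin{corollary}\label{cor:opt}
The middle column of \cref{thm:main} is optimal, and so is the first row. The levels in \cref{thm:alt} are optimal up to rounding to non-successors.
\end{corollary}
\begin{proof}
For $\alpha=\omega^2\cdot\beta$, apply \cref{thm:strict}(i) to a constant family. For $\alpha=\omega^2\cdot\beta+\omega\cdot k$ with $\beta,k\geq1$, \cref{lem:collapse}(iii) shows that every $(\omega^2\cdot(\beta+1))$-decidable proposition in $\EE$ is a meet of $\alpha$-decidable ones, and \cref{thm:strict}(i) applies again. For $\alpha=\omega\cdot k$ with $k\geq1$, consider $\forall n.\,s_n=0$, where $s$ is the generic binary sequence over the Cantor space. This meet of decidable propositions holds at exactly one point, whereas $\{|b'|\geq\gamma\}$ is open for $\gamma<\omega^2$. The last claim follows from \cref{thm:converse,thm:strict}.
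\end{proof}

\subsection{Disjunctions and Negations}

To exclude all levels at once, including those that vary over $X$, we look at closed subspaces instead of points. Let $\KK(X)$ be the space of closed subsets of $X$, with the Vietoris topology. For sections $a,b$ over $X$, put
\[
 I(a,b)\defeq\{K\in\KK(X)\mid K\text{ forces }a\leq b\}.
\]

\begin{lemma}\label{lem:ideal}
The set $I(a,b)$ is Borel in $\KK(X)$ and closed under binary unions.
\end{lemma}
\begin{proof}
Define inductively, in the metatheory, a section to be \emph{generated} if, on each piece of some finite clopen partition, it is $0$ or $\ssup x$ with all $x_n$ generated. The generated sections form a subsheaf that contains $0$ and is closed under $\ssup$. By internal induction, all sections are generated. We may therefore argue by induction on the generation of $a$.

Intersection with a clopen set is continuous on $\KK(X)$ and preserves unions. So we may pass to a piece on which $a$ is $0$ or $\ssup x$ as above, and $b$ is $0$ or $\ssup y$. If $a=0$, then $I(a,b)=\KK(X)$. If $a=\ssup x$ and $b=0$, then $I(a,b)=\{\emptyset\}$. In the remaining case, since covers are finite and $y$ is increasing,
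\[
 I(a,b)=\bigcap_n\bigcup_mI(x_n,y_m),
\]
and the inner unions are increasing in $m$. Both properties follow from the induction hypothesis.
\end{proof}

\begin{theorem}\label{thm:disj}
For each of the following propositions, the statement that it is $\gamma$-decidable for some $\gamma:\Brw$, for all binary sequences $s$ and $t$, fails in $\EE$:
\begin{romanenumerate}
\item $(\forall n.\,s_n=0)\lor(\forall n.\,t_n=0)$;
\item $\neg\,\forall n.\,\exists m\geq n.\ s_m=1$.
\end{romanenumerate}
\end{theorem}
\begin{proof}
If $X$ forces that a proposition is $\gamma$-decidable for some $\gamma$, then the closed subsets of $X$ that force the proposition form a set $I(a,b)$.

(i) Let $X=\Ninf$ be the one-point compactification of $\N$. Let $s_n$ be $1$ exactly at the point $2n+1$, and let $t_n$ be $1$ exactly at the point $2n$. The even numbers together with $\infty$ force the first disjunct, and the odd numbers together with $\infty$ force the second. Their union $X$ does not force the disjunction, since every neighbourhood of $\infty$ contains both even and odd numbers. This contradicts \cref{lem:ideal}.

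(ii) Let $s$ be the generic sequence over the Cantor space $X$, and let $Q\subseteq X$ be the set of eventually zero sequences. A point forces $\forall n.\,\exists m\geq n.\,s_m=1$ if and only if it is not in~$Q$. As every nonempty space has a point, a closed set $K$ forces the negation if and only if $K\subseteq Q$. By a theorem of Hurewicz~\cite[\S27.B]{Kechris}, the compact subsets of a countable dense subset of $X$ do not form a Borel set in $\KK(X)$. This contradicts \cref{lem:ideal}.
\end{proof}

The proposition in (i) has the form $\exists m.\,\forall n.\,P(n,m)$ with $P$ decidable, so \cref{thm:alt} needs its hypothesis. By \cref{cor:impl}, both disjuncts are $\alpha$-decidable for every countable $\alpha\geq\omega^2$. Hence closure under binary disjunctions, which holds below $\omega^2$~\cite[Thm~28]{DKMN}, fails at every countable level from $\omega^2$ on. Part (ii) shows that ``semidecidable'' in \cref{cor:impl} cannot be weakened to ``$\omega^2$-decidable'', whatever level is allowed in the conclusion.

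\section{Optimality without Countable Choice}\label{sec:optnochoice}

We now use sheaves on topological spaces, so that propositions are open sets. Being $\alpha$-decidable is a local property of an open set. Our plan is to find open sets that have witnesses locally but not globally, and to let copies of them converge to a point. We write $p\sqsubseteq q$ if $q$ lies in every neighbourhood of $p$.

\begin{lemma}\label{lem:spec}
If $p\sqsubseteq q$ and $a$ is a section defined near $p$, then $|a|(p)=|a|(q)$.
\end{lemma}
\begin{proof}
We use induction on $|a|(p)$. On some neighbourhood of $p$, which contains $q$, we have $a=0$ or $a=\ssup x$. In the second case, apply the induction hypothesis to each $x_n$ and use~\eqref{eq:value}.
\end{proof}

\subsection{Two Constructions of Spaces}\label{subsec:spaces}

Let $Y$ be a space with an open subset $W$ and isolated points $d\in W$ and $d'\notin W$. Take copies $Y_0,Y_1,\dots$ of $Y$, with corresponding $W_n$ and $d'_n$, and glue them along the open point~$d$. Add a point $p$ whose basic neighbourhoods are the sets $\{p\}\cup\bigcup_{n\geq K}Y_n$. We call the resulting space $\widehat Y$.

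Let $P_n$ be the complement of $Y_n\setminus W_n$ in $\widehat Y$. The open sets $Y_n$ and $P_n$ cover $\widehat Y$. On the first, $P_n$ is $W_n$, and on the second it is true. So if $W$ is $\alpha$-decidable over $Y$, then each $P_n$ is $\alpha$-decidable over $\widehat Y$.

The meet $\forall n.\,P_n$ is the interior of $\bigcap_nP_n$. It contains $d$ and none of the $d'_n$. If it is equivalent to $a\leq b$ for sections $a,b$ near $p$, then \cref{lem:point} gives
\begin{equation}\label{eq:separate}
 |a|(d)\leq|b|(d)\qquad\text{and}\qquad|a|(d'_n)>|b|(d'_n)\ \text{ for almost all }n.
\end{equation}

Both of our choices of $Y$ will extend a space $B_S$, where $S$ is a set. Let $F\defeq\{\bot\}\cup S$, whose open sets are $F$ and the subsets of $S$. We obtain $B_S$ from $\Ninf\times F$ by adding an isolated point $o$, which we put into every neighbourhood of $(\infty,\bot)$. The sets $\{n\}\times F$ with $n\in\N$ are clopen in $B_S$. Their union $\N\times F$ is therefore semidecidable, and its negation is $\{o\}$.

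\subsection{Meets from Level \texorpdfstring{$\omega^2$}{omega squared} On}

\begin{theorem}\label{thm:none}
There is a space with a family $P$ of negations of semidecidable propositions for which the statement ``$\forall n.\,P_n$ is $\gamma$-decidable for some $\gamma:\Brw$'' fails.
\end{theorem}
\begin{proof}
Let $Y\defeq B_{\{e\}}\cup\{*\}$, with the additional basic open set $\{*\}\cup(\Ninf\times\{e\})$. Put $W\defeq\{o\}$, $d\defeq o$ and $d'\defeq(0,e)$. On $B_{\{e\}}$, the proposition $W$ is the negation of a semidecidable one, and on the additional open set it is false. Hence each $P_n$ over $\widehat Y$ is, locally, the negation of a semidecidable proposition. In $Y$ we have
\[
 o\ \sqsupseteq\ (\infty,\bot)\ \sqsubseteq\ (\infty,e)\ \sqsupseteq\ *\ \sqsubseteq\ (0,e).
\]
By \cref{lem:spec}, each section over $Y$ has the same value at $d$ and at $d'$. Sections near $p$ are defined on almost all $Y_n$, so \eqref{eq:separate} is impossible.
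\end{proof}

By \cref{cor:impl}, these $P_n$ are $\alpha$-decidable for all countable $\alpha\geq\omega^2$. This proves the two entries ``none'' in \cref{thm:main}.

\subsection{Meets and Joins below Level \texorpdfstring{$\omega^2$}{omega squared}}

Now let $S\defeq\N\cup\{e\}$, and let $Y$ consist of $B_S$ and new points $v_k$ for $k\in\Ninf$. We add the following basic open sets, for $k,K\in\N$:
\[
 V_k\defeq\{v_k,(k,e)\}\cup(\N\times\{k\}),\qquad
 A_K\defeq\{v_\infty,(\infty,e)\}\cup\bigcup_{K\leq k<\infty}\bigl(V_k\cup\{(\infty,k)\}\bigr).
\]
They meet $B_S$ in open sets, so $B_S$ is an open subspace of $Y$. We put
\[
 W\defeq(\N\times F)\cup\{v_k\mid k\in\N\},\qquad d\defeq(0,e),\qquad d'\defeq o .
\]

\begin{lemma}\label{lem:three}
The proposition $W$ is $(\omega\cdot3)$-decidable over $Y$.
\end{lemma}
\begin{proof}
The open sets $B_S$ and $A_0$ cover $Y$, and $W$ is semidecidable on $B_S$. On $A_0$, it is the join of the $V_k$. Countable joins of semidecidable propositions are $(\omega\cdot3)$-decidable~\cite[Thm~38]{DKMN}, so it suffices to show that each $V_k$ is semidecidable on $A_0$. Now $A_0$ is covered by $A_{k+1}$, the sets $V_j$ and the sets $\Ninf\times\{j\}$. On $\Ninf\times\{k\}$, the set $V_k$ is a countable union of clopen sets. On each of the others, it is true or false.
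\end{proof}

\begin{lemma}\label{lem:rigid}
Let $b$ be a section over $Y$, and let $\gamma\leq\omega^2$ be a non-successor. If $|b|(d)\geq\gamma$, then $|b|(d')\geq\gamma$.
\end{lemma}
\begin{proof}
For $n\in\Ninf$ and $f\in F$ we have $(n,\bot)\sqsubseteq(n,f)$ and $v_n\sqsubseteq(n,e)$. We also have $(\infty,\bot)\sqsubseteq o$, and $v_k\sqsubseteq(n,k)$ for $n,k\in\N$. By \cref{lem:spec}, $|b|$ is constant on $W$ and constant on its complement. If the claim is false, there is thus a finite $l$ such that $|b|=\omega\cdot l$ outside $W$ and $|b|\geq\omega\cdot(l+1)$ on $W$.

By a \emph{thread} we mean one of the continuous maps $\Ninf\to Y$ given by $t_f(n)\defeq(n,f)$ for $f\in F$, or by $v(n)\defeq v_n$. For $j\leq l+1$, say that a thread $t$ \emph{has depth $j$} if there is a section $z$ near $t(\infty)$ such that
\[
 z+\omega\cdot j\leq b\ \text{ near }t(\infty),
 \qquad
 |z|(t(n))\geq\omega\cdot(l+1-j)\ \text{ for almost all }n\in\N .
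\]
Every thread has depth $0$, as we can take $z=b$. No thread has depth $l+1$, since $|b|(t(\infty))=\omega\cdot l$. The following two claims therefore give a contradiction.

\emph{Claim 1: if one thread has depth $j$, then all do.}
It suffices to compare threads $t,t'$ with $t(n)\sqsubseteq t'(n)$ for all $n\in\Ninf$, because the pairs $(t_\bot,t_f)$ and $(v,t_e)$ connect all threads. A section that works for $t$ also works for $t'$, by \cref{lem:spec}.

Conversely, suppose $z$ works for $t'$. For $i\leq j$, we construct sections $b_i$ near $t(\infty)$ with
\[
 b_i+\omega\cdot i\leq b\ \text{ near }t(\infty),
 \qquad
 z+\omega\cdot(j-i)\leq b_i\ \text{ near }t'(\infty).
\]
Take $b_0\defeq b$. For $i<j$, the section $b_i$ has nonzero value at $t'(\infty)$, so $b_i=\ssup y$ on a neighbourhood of $t(\infty)$. For some $m$, we then have $z+\omega\cdot(j-i-1)\leq y_m$ near $t'(\infty)$, and we take $b_{i+1}\defeq y_m$. Finally, for almost all $n$,
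\[
 |b_j|(t(n))=|b_j|(t'(n))\geq|z|(t'(n)),
\]
so $b_j$ works for $t$.

\emph{Claim 2: if $v$ has depth $j\leq l$, then some $t_k$ has depth $j+1$.}
Let $z$ work for $v$. Its values at almost all $v_k$ are nonzero. So there is $K$ such that $z=\ssup y$ and $z+\omega\cdot j\leq b$ hold on $A_K$. Choose a finite $k\geq K$ with $|z|(v_k)\geq\omega\cdot(l+1-j)$. By \eqref{eq:value}, there is $m$ with $|y_m|(v_k)\geq\omega\cdot(l-j)$. By \cref{lem:spec}, $y_m$ has this same value at all points $(n,k)$ with $n\in\N$. Moreover, $y_m+\omega\cdot(j+1)\leq b$ holds on $A_K$, which is a neighbourhood of $(\infty,k)$. Thus $y_m$ shows that $t_k$ has depth $j+1$.
\end{proof}

\begin{theorem}\label{thm:two}
There are spaces with families of $(\omega\cdot3)$-decidable propositions such that, respectively,
\begin{romanenumerate}
\item the meet fails to be $\gamma$-decidable, for each countable $\gamma<\omega^2\cdot2$;
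\item the join fails to be $\gamma$-decidable, for each countable $\gamma\leq\omega^2+\omega$.
\end{romanenumerate}
Hence both levels in \cref{thm:small} are optimal up to rounding.
\end{theorem}
\begin{proof}
We may assume that $\gamma$ is a non-successor.

(i) Take the family $P$ over $\widehat Y$ from \cref{subsec:spaces}. It consists of $(\omega\cdot3)$-decidable propositions by \cref{lem:three}. By \eqref{eq:separate} with $a=\gamma$, it suffices to show that, for every section $b$ near $p$,
\[
 |b|(d)\geq\gamma\quad\text{implies}\quad|b|(d'_n)\geq\gamma\ \text{ for almost all }n.
\]
For $\gamma\leq\omega^2$, this is \cref{lem:rigid}. The remaining levels are reached by adding $\omega$ finitely many times. So assume the claim for $\gamma$, and let $|b|(d)\geq\gamma+\omega$. Every neighbourhood of $p$ contains $d$. Hence $b=\ssup y$ near $p$, and $|y_m|(d)\geq\gamma$ for some $m$. Then $|y_m|(d'_n)\geq\gamma$, and so $|b|(d'_n)\geq\gamma+\omega$, for almost all $n$.

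(ii) Repeat the construction of $\widehat Y$ without gluing the copies $d_n$ of $d$. Each $W_n$ is $(\omega\cdot3)$-decidable, as it is false on the complement of the clopen set $Y_n$. A witness $b$ near $p$ for $\exists n.\,W_n$ satisfies $|b|(d_n)\geq\gamma>|b|(d'_n)$ for almost all $n$. For $\gamma\leq\omega^2$, this contradicts \cref{lem:rigid}. For $\gamma=\omega^2+\omega$, write $b=\ssup y$ near $p$ and fix a large $n$. Some $y_m$ has value at least $\omega^2$ at $d_n$, and hence at $d'_n$ by \cref{lem:rigid}. So $|b|(d'_n)\geq\gamma$, a contradiction.
\end{proof}

Since $(\omega\cdot3)$-decidable propositions are $(\omega\cdot k)$-decidable for all $k\geq3$, this completes the proof of \cref{thm:main}.

\section{Conclusions}\label{sec:concl}

Countable meets round the level of decidability up to a multiple of $\omega^2$, provided that witnesses can be chosen. Without choice, this bound persists for semidecidable families, rises to $\omega^2\cdot2$ for the other levels below $\omega^2$, and is lost from $\omega^2$ on. Explicit quantifier formulas are unaffected by this loss, because their witnesses can be constructed uniformly from the matrix. Under countable choice, the ascending formulas account exactly for the levels from $\omega^2$ up to, but excluding,~$\omega^3$.

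Two questions remain. First, let $\lambda$ be a nonzero multiple of $\omega^2$ and $k\geq1$. By \cref{lem:raise,lem:almostall}, increasing joins of families witnessed at $\lambda+\omega\cdot k$ are $(\lambda+\omega^2+\omega)$-decidable, but we have not determined the optimal level in this case. Second, for a Brouwer tree $\alpha$ that is not given in the form $\omega^2\cdot\beta+\omega\cdot k$, we only have the bound $\omega\cdot\alpha$ of \cref{thm:meets}(iii), and we do not know how far it can be improved uniformly in $\alpha$.

\end{document}
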